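\documentclass{amsart}
\usepackage{amssymb}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\Qb{\bar{\mathbb Q}}
\def\Oc{{\mathcal O}}
\def\PP{{\mathcal P}}
\def\g{{\mathfrak g}}
\def\s{{\mathfrak s}}
\def\spl{{\mathfrak{sp}}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\GSp{\mathrm{GSp}}
\def\ST{{\mathbf S}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{sect}[thm]{}

\title[Hyperelliptic jacobians without exceptional fibers]{Families of hyperelliptic jacobians without exceptional fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for almost every polynomial $h\in\Z[x]$ of given degree $\ge 6$, the jacobian of $y^2=(x-t)h(x)$ has endomorphism ring $\Z$ and open $\ell$-adic Galois images for \emph{every} complex $t$ with $h(t)\ne0$. For large $g$ we also construct families of genus $g$ hyperelliptic curves over $\Q$, with a number of parameters linear in $g$, in which all complex jacobians have these properties and no two are isogenous. Linear growth is best possible. The Hodge, Tate and Mumford--Tate conjectures follow for all products of these jacobians.
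\end{abstract}

\maketitle

\section{Statements}

Throughout, $\Qb$ is the algebraic closure of $\Q$ in $\C$, and $\mathcal A_g$ is the moduli space of principally polarized abelian varieties of dimension $g$. For a squarefree polynomial $f$, let $C_f$ be the smooth projective model of $y^2=f(x)$ and $J(C_f)$ its jacobian. Endomorphisms and isogenies are taken over an algebraically closed field, and $\End^0=\End\otimes\Q$.

Call a principally polarized complex abelian variety $X$ \emph{maximal} if it has a model over a finitely generated field $K\subset\C$ such that the image of $\Gal(\bar K/K)$ is open in $\GSp(V_\ell X)$ for every prime $\ell$. Then $\End(X)=\Z$. Moreover the Mumford--Tate group of $X$ is $\GSp$ by \cite{Deligne}, so $X$ lies on no proper special subvariety of $\mathcal A_g$.

Our starting point is a theorem of Zarhin \cite{Zarhin}.

\begin{thm}[Zarhin]\label{Z}
Let $K\subset\C$ be finitely generated, and let $h\in K[x]$ have degree $n\ge9$ and Galois group $\ST_n$ or $\mathbf A_n$. Then $J(C_{(x-t)h})$ is maximal for all $t\in K$.
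\end{thm}

The proof relies on the Galois action on the roots of $h$, which may become trivial over $K(t)$ when $t\notin K$. For complex $t$, Ellenberg, Elsholtz, Hall and Kowalski \cite{EEHK} asked whether the number of non-simple fibers is bounded when $n\ge6$. We show that for almost all integer polynomials this number is zero. Polynomials are ordered by the largest absolute value of a coefficient.

\begin{thm}\label{A}
Let $n\ge6$. There is a set of density one of polynomials $h\in\Z[x]$ of degree $n$ such that $J(C_{(x-t)h})$ is maximal for every $t\in\C$ with $h(t)\neq0$. In particular, all these jacobians are simple, with endomorphism ring $\Z$.
\end{thm}

This comes from a checkable criterion (Theorem \ref{crit}). It suffices to add to the hypothesis $\Gal(h)=\ST_n$ a condition on $h$ modulo one prime if $n$ is odd, and modulo two primes if $n$ is even.

\begin{ex}\label{ex}
The conclusion of Theorem \ref{A} holds for
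$$h(x)=41(x^7+x^3+1)+x(x^2-1)(x-2)^2(x-9).$$
\end{ex}

In the second theorem a positive proportion of the branch points move freely, and isogenies between different fibers are excluded as well.

\begin{thm}\label{B}
For every $r\ge34$ there are a monic $h_0\in\Z[x]$ of degree $6r$ and a prime power $M$ with the following property. Let $h\in\Z[x]$ have degree $6r$ and satisfy $h\equiv h_0\bmod M$. Let $k$ be an even integer with $0<k\le r/17$, and let $U$ be the set of monic $u\in\C[x]$ of degree $k$ or $k-1$ such that $uh$ is squarefree. Then:
\begin{itemize}
\item[(i)] $J(C_{uh})$ is maximal for every $u\in U$;
\item[(ii)] if $u_1,u_2\in U$ are distinct, then $J(C_{u_1h})$ and $J(C_{u_2h})$ are not isogenous.
\end{itemize}
\end{thm}

\begin{cor}\label{Ag}
For every $g\ge308$ there is a locally closed subvariety of $\mathcal A_g$, defined over $\Q$ and of dimension $>g/52-6$, which meets no proper special subvariety and has at most one complex point in each isogeny class.
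\end{cor}

\begin{proof}
Let $\kappa$ be the largest integer with $103\kappa\le g+1$ and $\kappa\equiv g+1\bmod3$. Apply Theorem \ref{B} with $k=2\kappa$ and $r=(g+1-\kappa)/3\ge17k$. The curves have genus $g$, and the open subset $U\subset\P^k$ maps injectively to $\mathcal A_g$. Take a dense locally closed subvariety of its image.
\end{proof}

A Hodge generic subvariety of dimension $\ge g-1$ always has non-simple points \cite{KU}. So the order of growth in Corollary \ref{Ag} cannot be improved.

\begin{cor}\label{conj}
Let $X$ be a finite product of jacobians from Theorems \ref{A} and \ref{B}, repetitions allowed. Then all Hodge classes and all $\ell$-adic Tate classes on $X$ are linear combinations of products of divisor classes. The Hodge, Tate and Mumford--Tate conjectures hold for $X$.
\end{cor}

\begin{rem}
The Zilber--Pink conjecture says that each of the pencils above has only finitely many fibers that are not Hodge generic. See \cite{DO} for curves with multiplicative degeneration, and \cite{BD} for subvarieties not defined over $\Qb$. A proof of the conjecture in effective form has just been announced \cite{OAI}. I know that preprint only through its citation in \cite{ADEF}, and nothing below depends on it.

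The conjecture does not say that the exceptional set is ever empty. Inside the hyperelliptic locus, jacobians with an elliptic factor are \emph{likely} intersections, and they are dense \cite{CP}. So the polynomials $h$ that must be avoided form a countable union of subvarieties which is dense in the space of complex polynomials. A sufficiently uniform effective statement might give another route to our results on endomorphisms and isogenies. The proofs here are local, and use neither heights nor point counting.
\end{rem}

\begin{rem}
Theorem \ref{A} is false for $n=4,5$. Given five general points of $\P^1$, take an involution exchanging two pairs of them, and let $t$ be the image of the fifth point. The resulting curve has the form $y^2=f(x^2)$.

Some polynomials must also be excluded in each genus $g\ge3$. The branch set $\mu_{2g}\cup\{2,\zeta/2\}$ is permuted without fixed points by $x\mapsto\zeta/x$ whenever $\zeta$ is a non-square in $\mu_{2g}$. Moving $2$ to $\infty$, we find at least $g$ non-simple fibers for $h=(2x+1)^{2g}-x^{2g}$. Thus the bound asked for in \cite[Question 2]{EEHK} cannot be independent of the degree.

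I do not know whether the Galois hypothesis of Theorem \ref{Z} alone suffices for all complex $t$. The constant $52$ has not been optimized, and the method does not reach the dimension $g-2$.
\end{rem}

\begin{rem}
The idea of bounding $\End(J)$ through its action on $J[2]$ is Zarhin's. Primes where roots collide were used to produce large Galois images by Hall \cite{Hall}, Anni--Dokchitser \cite{AD} and Yelton \cite{Yelton}. Stoll \cite{Stoll} showed by a $2$-adic argument that certain sets of simultaneous torsion parameters are empty. Crystalline obstructions to extra cycles were used by Maulik--Poonen \cite{MP}. The new ingredients, Lemma \ref{key} and Proposition \ref{rigid}, are obstructions that work wherever the moving branch points lie.
\end{rem}

Sections \ref{lin} and \ref{fin} collect facts from linear algebra and about Frobenius eigenvalues. Section \ref{two} describes the Galois action on points of order $4$, which is applied to pencils in Section \ref{pen}. Sections \ref{tails} and \ref{many} treat endomorphisms and isogenies in the families of Theorem \ref{B}. The proofs of both theorems are completed in Section \ref{mon}, and Corollary \ref{conj} is proved in Section \ref{HT}.

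\section{Linear algebra}\label{lin}

Let $K$ be a field of characteristic zero, and let $\PP_n\subset K[x]$ be the space of polynomials of degree $<n$.

\begin{lem}\label{scalar}
Let $g\ge4$, and let $x_1,\dots,x_m\in K$ be distinct, with $m\ge5$ and $2m\ge g+3$. If a linear operator $b$ on $\PP_g$ preserves divisibility by $(x-x_i)^2$ for every $i$, then $b$ is a scalar.
\end{lem}

\begin{proof}
Define $b_j:\PP_{g-j}\to\PP_{g+j}$ by $b_0=b$ and $b_{j+1}(P)=xb_j(P)-b_j(xP)$. The operator $b$ induces an operator $\beta_i$ on $K[x]/(x-x_i)^2$, and $b_j$ induces $\mathrm{ad}(x-x_i)^j\beta_i$. The latter vanishes for $j=3$. So $b_3(P)$, which has degree $<2m$, is divisible by $\prod(x-x_i)^2$. Hence $b_3=0$.

Suppose that $b_{j+1}=0$, where $j\le2$. Then $b_j$ is multiplication by a polynomial $f$ of degree $\le2j$. If $j\ge1$, then $f$ acts on each $K[x]/(x-x_i)^2$ as a commutator. Its trace $2f(x_i)$ is therefore zero, and $f=0$ because $m\ge5$. Thus $b_2=0$, then $b_1=0$, and finally $b_0$ is a constant.
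\end{proof}

The next lemma is a special case of a theorem of Kostant and Zarhin; see \cite[Ch. 1]{Katz}.

\begin{lem}\label{lie}
Let $K$ be algebraically closed and $V$ a symplectic space of dimension $\ge4$. If an irreducible Lie subalgebra $\g\subset\s=\spl(V)$ contains a semisimple element $H$ with eigenvalues $1,-1,0,\dots,0$, then $\g=\s$.
\end{lem}

\begin{proof}
Grade $V$, $\g$ and $\s$ by the eigenvalues of $H$, and let $f$ span $V_{-1}$. The map $A\mapsto Af$ is an isomorphism $\s_1\to V_0$. Since $\g_{\le0}$ preserves $V_{-1}$, irreducibility and the Poincar\'e--Birkhoff--Witt theorem give $V=U(\g_{>0})f$. Hence $V_0=\g_1f$ and $\g_1=\s_1$. Similarly $\g_{-1}=\s_{-1}$. The subalgebra generated by the odd part $\s_1+\s_{-1}$ is a nonzero ideal of the simple Lie algebra $\s$.
\end{proof}

\section{Abelian varieties over finite fields}\label{fin}

Let $B$ be an abelian variety of dimension $\gamma$ over $\F_q$, with Frobenius eigenvalues $\alpha_l,q/\alpha_l$ for $1\le l\le\gamma$. Its \emph{angles} are the classes $\xi_l$ of $\alpha_l^2/q$ in the $\Q$-vector space $\Qb^*\otimes\Q$. Their span is Galois stable, and complex conjugation acts on it by $-1$. We say that $B$ \emph{has a free angle} if some $\xi_l$ is not in the span of the other $\gamma-1$ angles. This is unaffected by finite extensions of $\F_q$.

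\begin{defn}
An abelian variety over $\Qb$ has \emph{property} (F) if, at some finite place, its semistable reduction either has toric rank one or has an abelian part with a free angle.
\end{defn}

\begin{lem}\label{free}
Let $E_1,\dots,E_m$ be ordinary elliptic curves over $\F_q$ with pairwise distinct endomorphism fields. If $\dim B<m$, then $E_1\times\dots\times E_m\times B$ has a free angle.
\end{lem}

\begin{proof}
The angle of $E_i$ spans a line on which $\Gal(\Qb/\Q)$ acts by a quadratic character $\chi_i$, and the $\chi_i$ are distinct. Some $\chi_i$ does not occur in the span of the angles of $B$. The corresponding angle is free.
\end{proof}

Let $p\equiv1\bmod4$ be a prime, and let $Z\subset\P^1(\F_p)$ have $2\gamma+2\ge4$ elements. Let $J_Z$ be the jacobian of a double cover of $\P^1$ over $\F_p$ branched in $Z$. We say that $Z$ is of \emph{Weyl type} if the Frobenius polynomial of $J_Z$ has Galois group $W_\gamma=\{\pm1\}^\gamma\rtimes\ST_\gamma$. This does not depend on the quadratic twist, and it always holds for $\gamma=1$.

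\begin{lem}\label{weyl}
Let $Z$ be of Weyl type. Then the angles of $J_Z$ are linearly independent. If $\gamma\ge2$, then moreover:
\begin{itemize}
\item[(i)] $J_Z$ is absolutely simple, and $\End^0(J_Z)$ is a field with no imaginary quadratic subfield;
\item[(ii)] $J_Z\times E$ has a free angle for every elliptic curve $E$ over a finite extension of $\F_p$.
\end{itemize}
\end{lem}

\begin{proof}
The span of the angles is a quotient of the irreducible representation $\Q^\gamma$ of $W_\gamma$. Suppose it is zero. Then the eigenvalues generate an abelian field, so $\gamma=1$. The curve $J_Z$ is supersingular, and so has $p+1$ rational points. This is impossible, since its $2$-torsion is rational and $4\nmid p+1$. Hence the span is $\Q^\gamma$. For $\gamma\ge2$ it contains no Galois stable line, which gives (ii).

All powers of Frobenius have distinct eigenvalues, so $\End^0(J_Z)=\Q(\alpha_1)$ by \cite{Tate}. A quadratic subfield corresponds to a character of $W_\gamma$ that is trivial on the stabilizer of $\alpha_1$. For $\gamma\ge2$ this stabilizer contains the change of a single sign. The character is then trivial on all such sign changes, since they are conjugate. Their product is complex conjugation, so the subfield is real.
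\end{proof}

\begin{sect}\label{kow}
We use Kowalski's uniform version \cite[\S6]{Kow} of a theorem of Chavdarov. Let $f\in\F_p[x]$ be monic and squarefree of degree $2\gamma$. Then the Frobenius polynomial of $y^2=(x-t)f(x)$ has Galois group $W_\gamma$ for all but $O_\gamma(p^{1-\epsilon})$ values $t\in\F_p$, where $\epsilon=\epsilon(\gamma)>0$. Move one point of $Z$ to $\infty$ and vary another. It follows that for fixed $\gamma$ the proportion of sets $Z$ of Weyl type tends to $1$ as $p\to\infty$.
\end{sect}

\section{Points of order 2 and 4}\label{two}

Let $K$ have characteristic zero, and let $S\subset\P^1(K)$ have $2g+2\ge8$ elements. Represent each point by a vector in $K^2$, and write $[a,b]$ for the determinant of two vectors. Let $J$ be the jacobian of the curve
\begin{equation}\label{model}
y^2=\prod_{s\in S}[x,s],
\end{equation}
and let $P_s$ be the point above $s$. The group $V=J[2]$ is the group of even subsets of $S$ modulo complementation. The subset $\{a,b\}$ corresponds to the class $e_{ab}$ of $P_a-P_b$. The Weil pairing, written $v\cdot w\in\F_2$, is the parity of the intersection \cite[Ch. IIIa]{Mumford}.

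\begin{lem}\label{eigen}
Let $R\subset S$ omit at most one point. An operator on $V$ for which every $e_{ab}$ with $a,b\in R$ is an eigenvector is a scalar.
\end{lem}

\begin{proof}
These vectors span $V$. The relations $e_{ab}+e_{bc}=e_{ac}$ force their eigenvalues to agree.
\end{proof}

\begin{lem}\label{four}
Suppose that $\sqrt{-1}\in K$, and let $\sigma\in\Gal(\bar K/K)$. Define $\epsilon_{ab}\in\F_2$ by $\sigma\sqrt{[a,b]}=(-1)^{\epsilon_{ab}}\sqrt{[a,b]}$, and put
$$L(v)=\sum_{\{a,b\}\subset S}\epsilon_{ab}\,(e_{ab}\cdot v)\,e_{ab}.$$
Then $\sigma^2$ acts on the Tate module $T_2J$ as $1+4Y$, where $Y\equiv L+L^2\bmod2$.
\end{lem}

\begin{proof}
Write $\sigma=1+2X$. If $2Q=v\in V$, then $Xv=\sigma Q-Q$. Let $a,b,c,d\in S$ be distinct. The function $[x,c]/[x,d]$ has divisor $2(P_c-P_d)$. By the standard formula for $2$-descent \cite{Schaefer}, $(Xe_{ab})\cdot e_{cd}$ is the value at $\sigma$ of the Kummer character of this function evaluated on $P_a-P_b$. Thus
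$$(Xe_{ab})\cdot e_{cd}=\epsilon_{ac}+\epsilon_{ad}+\epsilon_{bc}+\epsilon_{bd}=(Le_{ab})\cdot e_{cd}.$$
For fixed $a,b$ these $e_{cd}$ span $e_{ab}^\perp$. So each $e_{ab}$ is an eigenvector of $X-L$. By Lemma \ref{eigen}, $X\equiv L$ or $L+1\bmod2$. In both cases $Y=X+X^2\equiv L+L^2$.
\end{proof}

\section{Pencils of hyperelliptic curves}\label{pen}

Let $g\ge3$.

\begin{defn}\label{adm}
Let $p\equiv1\bmod4$ be a prime. A tuple $Z=(z_1,\dots,z_{2g})$ of distinct points of $\P^1(\F_p)$ is \emph{admissible} if the following hold.
\begin{itemize}
\item[(a)] The points can be represented by vectors in $\F_p^2$ so that $[z_1,z_2]$ and $[z_1,z_3]$ are non-squares, while the determinants of all other pairs are squares.
\item[(b)] The sets $Z$ and $Z\setminus\{z_1,z_l\}$, for $2\le l\le2g$, are of Weyl type.
\end{itemize}
Let $R\subset\P^1(\Qb)$ have $2g+1$ elements, and let $i,j,a,b\in R$ be distinct. A place of $\Qb$ above $p$ is \emph{of type} $(i,j;a,b)$ if the reduction of $R$ is the underlying set of an admissible tuple with $\bar\imath=\bar\jmath=z_1$, $\bar a=z_2$ and $\bar b=z_3$.
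\end{defn}

For $t\in\P^1(\Qb)\setminus R$, let $J_t$ be the jacobian of the double cover branched in $S=R\cup\{t\}$.

\begin{thm}\label{crit}
Suppose that for every pair $\{i,j\}\subset R$ there are places of types $(i,j;a,b)$ and $(i,j;a',b')$ with $\{a,b\}\cap\{a',b'\}=\emptyset$. Then for every $t\in\P^1(\Qb)\setminus R$ we have $\End(J_t)=\Z$, and $J_t$ has property {\rm(F)}.
\end{thm}

Call a subspace of $V=J_t[2]$ \emph{stable} if $\End(J_t)$ preserves it. The Rosati involution $\phi\mapsto\phi^\dagger$ is the adjoint for the Weil pairing. Hence the orthogonal complement of a stable subspace is stable.

\begin{lem}\label{key}
Consider a place of type $(i,j;a,b)$, with tuple $Z$.
\begin{itemize}
\item[(1)] If $\bar t\notin Z$, then $\langle e_{ij}\rangle$ is stable.
\item[(2)] If $\bar t=\bar c$ with $c\in R\setminus\{i,j\}$, then $\langle e_{ij},e_{tc}\rangle$ is stable. If in addition $c\notin\{a,b\}$, then $\langle e_{ij}\rangle$ is stable.
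\item[(3)] If $\bar t=\bar\imath$, then $\langle e_{ij},e_{ti}\rangle$ is stable, and no endomorphism of $J_t$ has a negative integer as its square.
\end{itemize}
In each case $J_t$ has property {\rm(F)}.
\end{lem}

\begin{proof}
Work over the ring of integers $\Oc$ of a large finite extension of $\Q_p$. Represent $S$ by primitive vectors. For points reducing into $Z$, choose them to reduce to the vectors of Definition \ref{adm}(a). Let $G$ be the identity component of the semistable reduction of $J_t$. The ring $\End(J_t)$ acts on $G$, and there is an equivariant embedding $T_2G\subset T_2J_t$ with torsion-free cokernel.

In cases (1) and (2), the special fiber of the model \eqref{model} is an integral nodal curve, and $G$ is its generalized jacobian \cite[7.4, 9.4]{BLR}. Let $S'\subset S$ consist of the points that collide with no other point of $S$. For $s,s'\in S'$ the divisor $P_s-P_{s'}$ extends to a relative Cartier divisor, so $e_{ss'}\in G[2]$.

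\emph{Case} (1). Here $G$ has toric rank one, so (F) holds and $\dim G[2]=2g-1$. The vectors $e_{ss'}$ span $e_{ij}^\perp$. Thus $G[2]=e_{ij}^\perp$, and its orthogonal complement is stable.

\emph{Case} (2). Now the toric rank is two, and $\dim G[2]=2g-2$. The abelian part is $J_{Z\setminus\{z_1,\bar c\}}$, of dimension $g-2\ge1$. So (F) holds by Lemma \ref{weyl}.

The connected component of $\{y=0\}$ through the node above $z_1$ is a relative Cartier divisor, with generic fiber $P_i+P_j$. Subtracting the pullback of $\Oc_{\P^1}(1)$, we see that $e_{ij}\in G[2]$. By counting dimensions, $e_{ij}$ and the $e_{ss'}$ span $G[2]$, and
$$G[2]=\langle e_{ij},e_{tc}\rangle^\perp .$$
This proves the first assertion.

Suppose that $c\notin\{a,b\}$. The special fiber is defined over $\F_p$. Let $F$ be the resulting Frobenius endomorphism of $G$. To compute $F$, replace the vectors of $S$ by pairwise non-proportional vectors in $\Z_p^2$ with the same reductions. This changes neither the special fiber nor the divisor classes on it that we used to label $G[2]$. Apply Lemma \ref{four} to the new curve over $\Q_p$ and to a lift $\sigma$ of Frobenius.

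We have $\epsilon_{ia}=\epsilon_{ja}=\epsilon_{ib}=\epsilon_{jb}=1$. All other coefficients vanish, except possibly $\epsilon_{ij}$ and $\epsilon_{tc}$, whose terms are zero on $G[2]$. For $v\in G[2]$ we have $e_{ia}\cdot v=e_{ja}\cdot v$ and $e_{ib}\cdot v=e_{jb}\cdot v$. Therefore
$$Lv=(e_{ia}\cdot v)e_{ij}+(e_{ib}\cdot v)e_{ij}=(e_{ab}\cdot v)e_{ij},\qquad L^2v=0.$$
Since $\#S'=2g-2\ge4$, there is $s\in S'\setminus\{a,b\}$, and $Le_{as}=e_{ij}$. So $F^2=1+4Y$ on $T_2G$, where $Y\bmod2$ has image exactly $\langle e_{ij}\rangle$.

Every endomorphism of $G$ over $\bar\F_p$ commutes with $F^{2m}$ for some $m\ge1$. It then commutes with $m\log F^2$, and so with $F^2=\exp(\log F^2)$; here we use $F^2\equiv1\bmod4$. Hence it commutes with $Y$ and preserves $\langle e_{ij}\rangle$.

\emph{Case} (3). The stable reduction of the curve consists of the double cover branched in $Z$ and a smooth or nodal curve of genus one, meeting in a single point (see \cite{DDMM}). Thus $G=J_Z\times G_1$, where $G_1$ is an elliptic curve or $\mathbb G_m$. Lemma \ref{weyl} gives (F). It also shows that every endomorphism of $G$ preserves $J_Z$, and that no endomorphism of $J_Z$ has a negative integer as its square. Finally, $J_Z[2]$ is spanned by the $e_{ss'}$ with $s,s'\in R\setminus\{i,j\}$. So it equals $\langle e_{ij},e_{ti}\rangle^\perp$.
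\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Fix $\{i,j\}$, and suppose that $\langle e_{ij}\rangle$ is not stable. We claim that case (3) occurs at one of the two given places. Otherwise case (2) occurs at both, with $c\in\{a,b\}$ and $c'\in\{a',b'\}$. Then $c\ne c'$, and the stable planes $\langle e_{ij},e_{tc}\rangle$ and $\langle e_{ij},e_{tc'}\rangle$ meet in $\langle e_{ij}\rangle$. This is a contradiction.

Suppose first that all the lines $\langle e_{ij}\rangle$ are stable. By Lemma \ref{eigen}, every endomorphism acts on $V$ as a scalar, that is, $\End(J_t)=\Z+2\End(J_t)$. Since $\End(J_t)/\Z$ is a free abelian group of finite rank, it is zero.

In the remaining case, (3) occurs at some place. Let $\phi=\phi^\dagger$. The Weil pairing of $v$ with $\phi v$ vanishes on $T_2J_t$, hence also on $V$. If $\langle e_{ij}\rangle$ is not stable, then by the claim
$$\phi e_{ij}\in\langle e_{ij},e_{ti}\rangle\cap e_{ij}^\perp=\langle e_{ij}\rangle .$$
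So every $e_{ij}$ is an eigenvector of $\phi$, and $\phi$ is a scalar on $V$. The preceding argument, applied to the group of symmetric endomorphisms, shows that this group is $\Z$.

If $\End(J_t)\ne\Z$, there is therefore a nonzero $\psi=-\psi^\dagger$. Then $\psi^2=-\psi\psi^\dagger$ is an integer, and it is negative by positivity of the Rosati involution. This contradicts (3).
\end{proof}

Let $h\in\Z[x]$ be squarefree of degree $n\in\{2g,2g+1\}$. Let $R_h$ be its set of roots, together with $\infty$ if $n=2g$.

\begin{prop}\label{dens}
The polynomials $h$ of degree $n$ for which $R_h$ satisfies the hypothesis of Theorem \ref{crit} have density one.
\end{prop}

\begin{proof}
Regard $h$ as a binary form of degree $2g+1$. Say that $h$ \emph{reduces to} an admissible tuple $Z$ if $h\bmod p$ is a nonzero multiple of $[x,z_1]^2\prod_{l\ge2}[x,z_l]$.

Suppose that $\Gal(h)=\ST_n$. This holds with density one, by Hilbert's irreducibility theorem. If $n$ is odd and $h$ reduces to an admissible tuple at one prime, then the places above that prime realize all types. If $n$ is even, we ask for one prime with $z_1=\infty$ and one with $z_4=\infty$. The places above these realize all types $(i,j;a,b)$ with $a,b\ne\infty$. Since $n\ge6$, this suffices.

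It remains to show that almost every $h$ has such primes. Choose $z_1,z_2,\dots\in\F_p$ one after another. Weil's bound for character sums shows that $\gg_g p^{2g}$ tuples satisfy (a) when $p$ is large. By Section \ref{kow}, only $o(p^{2g})$ tuples violate (b). Admissibility is invariant under $\mathrm{SL}_2(\F_p)$, so $\gg_g p^{2g-1}$ admissible tuples have a prescribed entry equal to $\infty$.

Allowing for scalar multiples, each of our conditions at $p$ therefore holds for $\gg_g p^n$ of the $p^{n+1}$ coefficient vectors. Conditions at distinct primes are independent, and $\sum_{p\equiv1(4)}1/p$ diverges. So each condition holds at some prime for a set of $h$ of density one.
\end{proof}

\begin{sect}\label{exproof}
Let us check the hypothesis for Example \ref{ex}. Modulo $2$, the polynomial $h$ is the irreducible $x^7+x^6+x^5+x^4+1$. Modulo $41$, its only multiple root is the double root $2$. Since $h(2)=41\cdot137$, inertia at $41$ contains a transposition. Hence $\Gal(h)=\ST_7$.

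Take $Z=(2,-1,9,0,1,\infty)$. Condition (a) holds because $3$ and $7$ are non-squares modulo $41$, while $1,2,8,9,10$ are squares. For (b) only the curve $y^2=x(x^2-1)(x-2)(x-9)$ matters. It has $50$ points over $\F_{41}$, and its Cartier--Manin matrix $\left(\begin{smallmatrix}-20&-1\\-17&12\end{smallmatrix}\right)$ has determinant $30\bmod 41$. Together with the Weil bounds and the evenness of $\#J_Z(\F_{41})$, this determines the Frobenius polynomial:
$$T^4+8T^3+30T^2+328T+1681 .$$
A root generates the non-normal quartic field $\Q\bigl(\sqrt{-5-\sqrt{17}}\bigr)$. So the Galois group is $W_2$.
\end{sect}

\section{Elliptic tails}\label{tails}

Let $p\ge5$, and normalize $|p|=1/p$. Let $e\in\Z_p[X]$ be a monic cubic such that $E:Y^2=e(X)$ has good ordinary reduction $\bar E$. Let $H(e)$ be the first Monsky--Washnitzer cohomology of $\bar E\setminus\{0\}$ over $\Q_p$. It is identified with $H^1_{\rm dR}(E/\Z_p)\otimes\Q$, with its crystalline Frobenius.

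Write $\eta_n$ for the class of $X^ndX/Y$. Then $\eta_0,\eta_1$ is a basis. The matrix of Frobenius in this basis depends continuously on $e$, because modulo $p^D$ it depends only on $e\bmod p^D$ \cite{BO}. It has two distinct eigenvalues in $\Q_p$. By an \emph{eigenfunctional} we mean an eigenvector in the dual space.

For a finite extension $K/\Q_p$, consider power series $F=\sum F_nz^n$ over $K$ with finite norm $\|F\|_z=\sup|F_n|$. For $N\ge1$ the form $F(p^NX)\,dX/Y$ is overconvergent. Its class is
$$\rho_N(F)=\sum_{n\ge0}F_n\,p^{Nn}\eta_n\in H(e)\otimes K .$$

\begin{lem}\label{func}
Suppose that the Frobenius of $\bar E$ lifts to an endomorphism of $E$, and let $\varepsilon>0$. For every large $N$ there is a neighborhood of $e$, among monic cubics over $\Z_p$, with the following property. For each $\tilde e$ in it, $H(\tilde e)$ has eigenfunctionals $\lambda_0,\lambda_1$ such that
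$$|\lambda_n(\rho_NF)-F_n|\le\varepsilon\|F\|_z\qquad(n=0,1)$$
for all $K$ and $F$.
\end{lem}

\begin{proof}
For $n\ge2$ the exact form $d(X^{n-2}Y)$ equals $dX/Y$ times an integral polynomial with leading term $(n-\frac12)X^n$. So the coordinates of $\eta_n$ have absolute value at most $|(2n)!|^{-1}\le p^n$.

By hypothesis, $\eta_0$ is an eigenvector in $H(e)$. Hence there are eigenfunctionals $\mu_0,\mu_1$ with $\mu_0(\eta_0)=\mu_1(\eta_1)=1$ and $\mu_1(\eta_0)=0$. They extend continuously to nearby $\tilde e$, keeping the first two equalities. On a fixed neighborhood of $e$ we have $|\mu_0(\eta_n)|,|\mu_1(\eta_n)|\le Ap^n$ for a constant $A$.

Put $\lambda_0=\mu_0$ and $\lambda_1=p^{-N}\mu_1$. Both errors are at most
$$\max\bigl(Ap^{2-N},\,p^N|\mu_1(\eta_0)|\bigr)\,\|F\|_z.$$
Choose $N$ large, and then shrink the neighborhood.
\end{proof}

\begin{sect}\label{CI}
We recall the following from Coleman and Iovita \cite[Ch. I, \S\S1, 2, 4]{CI}. Let $C$ be a curve with split semistable reduction over $K$, and let $\F_q$ be the residue field. Fix a branch of the logarithm. Then $H^1_{\rm dR}(C)=H^1_{\rm dR}(J(C))$ carries a $K$-linear Frobenius operator $\Phi$ with these properties.
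\begin{itemize}
\item[(a)] It commutes with pullback by $K$-homomorphisms between such jacobians.
\item[(b)] Its eigenvalues other than $1$ and $q$ are, with multiplicity, the Frobenius eigenvalues of the abelian part of the reduction of $J(C)$.
\item[(c)] Let $D$ be a component of the special fiber with the nodes removed. Restriction to the Monsky--Washnitzer cohomology of $D$ carries $\Phi$ to the $q$-power Frobenius.
\end{itemize}
\end{sect}

\section{Families with many parameters}\label{many}

\begin{sect}\label{constr}
\emph{Construction of $h$.} Fix $r\ge34$. Choose $2r$ elliptic curves $E_i:Y^2=e_i(X)$ with complex multiplication by the maximal orders of distinct fields. Define them, with their endomorphisms, over one number field. Let $p>r$ be a large prime that splits completely in this field. Then we may regard $e_i$ as a monic cubic over $\Z_p$. The reductions $\bar E_i$ are ordinary, with distinct endomorphism fields, and their Frobenius endomorphisms lift. Put
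$$x_{2j-1}=j,\qquad x_{2j}=j+p\qquad(1\le j\le r).$$

When an index $i$ is understood, we expand functions in $z=(x-x_i)/p$, and we put $\tau_i(F)=\max(|F_0|,|F_1|)$. For a polynomial $P$, let $\|P\|$ be its Gauss norm in $x$. Then $\|P\|_z\le\|P\|$.

Let $k\le r/17$ be positive and even, and put $g=3r+k/2-1$. Call $I\subset\{1,\dots,2r\}$ \emph{large} if $\#I\ge2r-15k/2$. Then $\#I\ge4k$ and $2\#I\ge3r+2k\ge g+3$, so Lemma \ref{scalar} applies to the points $x_i$, $i\in I$.

That lemma says that a certain linear map, defined over $\Q$, is injective on operators modulo scalars. A left inverse of this map gives a constant $A\ge1$ with the following property, for all $K$, all $k$ and all large $I$. Let $b$ be an operator on $\PP_g$ such that $b(1)$ has constant term zero. Then
\begin{equation}\label{quant}
\tau_i(bP)\le\beta\|P\|\ \text{ whenever } i\in I,\ (x-x_i)^2\mid P
\quad\Longrightarrow\quad\|b\|\le A\beta .
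\end{equation}

Fix $0<\varepsilon<1/(Ap^3)$. Choose $N$, and neighborhoods of the $e_i$, as in Lemma \ref{func}. We may assume that the neighborhoods consist of cubics congruent to $e_i$ modulo $p$. Put $\pi=p^{N+1}$. Consider the polynomials
\begin{equation}\label{h}
h=h_*\prod_{i=1}^{2r}\pi^3\,\tilde e_i\Bigl(\frac{x-x_i}{\pi}\Bigr),
\end{equation}
where $h_*\in\Z_p^*$ and the $\tilde e_i$ lie in these neighborhoods. The factors are pairwise coprime over $\Q_p$, so these polynomials form an open set among the polynomials of degree $6r$ over $\Z_p$. This set contains a congruence class $h_0\bmod M$, with $h_0\in\Z[x]$ monic and $M$ a power of $p$. From now on $h$ is as in \eqref{h}.
\end{sect}

Let $u\in\bar\Q_p[x]$ have degree $k$ or $k-1$, with $uh$ squarefree. Then $C_{uh}$ has genus $g$. Say that $u$ \emph{avoids} $i$ if it has no root in the disc $|x-x_i|<1$. In that case every root of $uh$ outside the $i$th factor of \eqref{h} has distance $\ge|p|$ from $x_i$. So on the disc $|z|<1$, over a suitable $K$, the curve $C_{uh}$ is given by
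\begin{equation}\label{local}
z=p^NX,\qquad y=\text{const}\cdot Y/w,\qquad Y^2=\tilde e_i(X).
\end{equation}
Here $w\in1+z\Oc_K[[z]]$, and $w^{-2}$ is proportional to $uh/\tilde e_i(X)$. In particular, $\bar E_i$ is a component of the semistable reduction. The form $P\,dx/y$ restricts on it to a nonzero constant, independent of $P$, times $\rho_N(Pw)$.

\begin{lem}\label{red}
There is a set $I_u$ of $2r-2k$ indices avoided by $u$ such that the abelian part of the reduction of $J(C_{uh})$ is $B\times\prod_{i\in I_u}\bar E_i$, with $\dim B\le7k/2$.
\end{lem}

\begin{proof}
Choose $r-k$ of the residue classes $1,\dots,r$ that contain no root of $u$. Let $I_u$ be the corresponding set of indices. Each chosen class contains six branch points, arranged in two triples. It contributes two elliptic tails, attached to one rational component. Since six is even, this component is joined by two edges to the part of the dual graph above the Gauss point of $\P^1$. That part has at most two vertices.

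The toric rank is therefore at least $r-k-1$. Hence
$$\dim B\le g-(r-k-1)-(2r-2k)=7k/2. \qedhere$$
\end{proof}

\begin{prop}\label{rigid}
Let $u_1,u_2$ be as above, and put $J_1=J(C_{u_1h})$, $J_2=J(C_{u_2h})$. Then $\End(J_1)=\Z$. If $u_1$ and $u_2$ are not proportional, then $\mathrm{Hom}(J_2,J_1)=0$.
\end{prop}

\begin{proof}
Scale so that $\|u_1\|=\|u_2\|=1$. Let $\psi:J_2\to J_1$ be a homomorphism. Take $K$ so large that everything is defined over $K$ and both curves have split semistable reduction. Define an operator $a$ on $\PP_g$ by
$$\psi^*(P\,dx/y)=a(P)\,dx/y .$$

\emph{Step 1: the equations.} Start from $I_{u_1}$. Discard the at most $7k/2$ indices for which $\bar E_i$ is an isogeny factor of $B$, and the at most $2k$ indices not avoided by $u_2$. The remaining set $I$ is large.

Fix $i\in I$. Let $w$ and $\theta w$ be the series of \eqref{local} for $u_1$ and $u_2$ respectively. Thus
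$$\theta\in1+z\Oc_K[[z]],\qquad\theta^2=\frac{u_1(x)u_2(x_i)}{u_2(x)u_1(x_i)} .$$
By \ref{CI}(c), each eigenfunctional $\lambda_n$ of $H(\tilde e_i)$ pulls back to an eigenfunctional of $\Phi$ on either curve. These pullbacks are nonzero by Lemma \ref{func}.

The curve $\bar E_i$ occurs exactly once in the reduction of $J_1$. By \ref{CI}(b) and \cite{Tate}, the eigenvalue in question is therefore simple on $H^1_{\rm dR}(J_1)$. By \ref{CI}(a), there are constants $c_0,c_1\in K$, depending on $i$, such that
\begin{equation}\label{main}
\Lambda_n\bigl(a(P)\theta w\bigr)=c_n\Lambda_n(Pw)\qquad(P\in\PP_g,\ n=0,1),
\end{equation}
where $\Lambda_n=\lambda_n\circ\rho_N$.

\emph{Step 2: the size of $\theta-1$.} Let $\delta$ be the largest absolute value of a $2\times2$ minor of the coefficient matrix of $u_1,u_2$. The polynomial $u_1(x)u_2(x_i)-u_2(x)u_1(x_i)$ has norm $\le\delta$. The series $u_1$, $u_2$ and $\theta+1$ are units of $\Oc_K[[z]]$. So $\|\theta-1\|_z\le\delta$ for all $i\in I$.

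We claim that $|\theta_1|=\delta/p$ for some $i\in I$. Indeed,
$$\theta_1=\frac p2\cdot\frac{u_1'u_2-u_1u_2'}{u_1u_2}(x_i).$$
If $\delta\ne0$, write $u_2=\alpha u_1+\beta v$, where $|\beta|=\delta$, $\|v\|=1$, and the reductions of $u_1$ and $v$ are independent. Since $p>k$, the Wronskian of these reductions is nonzero. It has degree $\le2k-2$, whereas the $x_i$ with $i\in I$ cover at least $2k$ residue classes. The claim follows.

\emph{Step 3: the estimate.} Let $s$ be the constant term of $a(1)$. Put
$$b=a-s,\qquad m=\max(\|b\|,|s|\delta).$$
For $i\in I$ and $P\in\PP_g$, set
$$Q=a(P)\theta-sP=b(P)\theta+sP(\theta-1).$$
Then $\|Q\|_z\le m\|P\|$, and \eqref{main} becomes $\Lambda_n(Qw)=(c_n-s)\Lambda_n(Pw)$.

Take $P=1-w_1z$ for $n=0$, and $P=z$ for $n=1$. These polynomials have $\|P\|\le p$, and $|\Lambda_n(Pw)|=1$ by Lemma \ref{func}. Hence $|c_n-s|\le pm$. Applying Lemma \ref{func} to both sides, we get for all $P$
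\begin{equation}\label{approx}
\bigl|(Qw)_n-(c_n-s)(Pw)_n\bigr|\le\varepsilon pm\|P\|\qquad(n=0,1).
\end{equation}

If $(x-x_i)^2\mid P$, then $Pw\equiv0$ and $Qw\equiv b(P)\theta w$ modulo $z^2$. Multiplication by $\theta w$ preserves $\tau_i$. So \eqref{approx} gives $\tau_i(bP)\le\varepsilon pm\|P\|$, and \eqref{quant} yields
$$\|b\|\le A\varepsilon pm .$$

Next take $P=1-w_1z$ and $n=1$. Then $(Pw)_1=0$ and $(Qw)_1=(b(P)\theta w)_1+s\theta_1$. So
$$|s\theta_1|\le\max(\varepsilon p^2m,\,p\|b\|)\le A\varepsilon p^2m.$$
By Step 2, $|s|\delta\le A\varepsilon p^3m$. Altogether $m\le A\varepsilon p^3m$, which forces $m=0$.

\emph{Step 4: conclusion.} We have shown that $a=s$ and $|s|\delta=0$. In characteristic zero $a$ determines $\psi$. If $u_1$ and $u_2$ are not proportional, then $\delta\ne0$, so $\psi=0$.

Taking $u_2=u_1$, we see that $\End(J_1)$ embeds in $\bar\Q_p$. Hence $\End^0(J_1)$ is a field. For $i\in I$ the curve $\bar E_i$ is an isotypic factor of the abelian part of the reduction, so this field embeds in $\End^0(\bar E_i)$. These quadratic fields are distinct, and therefore $\End^0(J_1)=\Q$.
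\end{proof}

\section{$\ell$-adic Lie algebras}\label{mon}

\begin{prop}\label{max}
Let $X$ be a principally polarized abelian variety over $\Qb$ with $\dim X\ge2$ and $\End(X)=\Z$. If $X$ has property {\rm(F)}, then $X$ is maximal.
\end{prop}

\begin{proof}
Define $X$ over a number field over which it has split semistable reduction at the place $v$ given by (F). Take $\ell$ prime to $v$. Let $G_\ell$ be the Zariski closure of the Galois image, and $\g$ its derived Lie algebra over $\bar\Q_\ell$. By Faltings' theorems \cite{Faltings}, $\g$ is semisimple and irreducible, and the center of $\mathrm{Lie}(G_\ell)$ consists of scalars.

If the toric rank is one, the logarithm of inertia is a nilpotent element of $\g$ of rank one. The Jacobson--Morozov theorem gives $H\in\g$ as in Lemma \ref{lie}.

Suppose instead that $\xi_1$ is a free angle. There is a linear form $\nu$ on $\Qb^*\otimes\Q$ with $\nu(\xi_1)=2$ that kills $q$ and the other angles. The eigenvalues of a Frobenius element at $v$ are those of the abelian part, together with copies of $1$ and $q$. On them $\nu$ takes the values $1,-1,0,\dots,0$. Every multiplicative relation among the eigenvalues gives the same additive relation among these values. So the corresponding diagonal operator $H$ is tangent to the algebraic group generated by the semisimple part of Frobenius. It has trace zero, and thus lies in $\g$.

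In both cases $\g=\spl$ by Lemma \ref{lie}. The cyclotomic character has infinite order, so $G_\ell=\GSp$. Hence the Mumford--Tate conjecture holds for this $\ell$. It then holds for every $\ell$ \cite[Theorem 4.3]{LP}. Finally, the Galois image is open in its Zariski closure \cite{Bog}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B} and Example \ref{ex}]
First let the parameters be algebraic. Theorem \ref{A} and Example \ref{ex} then follow from Theorem \ref{crit}, Proposition \ref{dens}, Section \ref{exproof} and Proposition \ref{max}.

For Theorem \ref{B}, take $h_0$ and $M$ from Section \ref{constr}, and embed $\Qb$ in $\bar\Q_p$. Proposition \ref{rigid} gives (ii) and $\End=\Z$. Since $7k/2<2r-2k$, Lemmas \ref{red} and \ref{free} give (F). So (i) follows from Proposition \ref{max}.

An arbitrary complex parameter specializes to an algebraic one at which the curve is still smooth. The Galois image of the specialization is conjugate to a subgroup of the original image, so the latter is open too. Likewise, an isogeny between the fibers at $u_1\ne u_2$ is defined over a finitely generated $\Qb$-algebra. It specializes to an isogeny between fibers with distinct algebraic parameters, which is impossible.
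\end{proof}

\section{Tate and Hodge classes}\label{HT}

The following argument is standard; compare \cite{Ribet} and the last sections of \cite{Zarhin}.

\begin{proof}[Proof of Corollary \ref{conj}]
Up to isogeny $X=\prod X_i^{m_i}$, where the $X_i$ are maximal and pairwise non-isogenous. Work over a finitely generated field, and put $V_i=V_\ell X_i$. The multipliers of the Galois actions on the $V_i$ agree. So the Lie algebra $\g$ of the Galois image lies in
$$\mathfrak m=\Q_\ell\,\mathrm{Id}\oplus\bigoplus_i\spl(V_i).$$
It is reductive by \cite{Faltings}, and it maps onto each summand. Hence its center is $\Q_\ell\,\mathrm{Id}$, and each $\spl(V_i)$ is the image of one simple ideal.

Suppose that the same ideal maps onto $\spl(V_i)$ and $\spl(V_j)$, with $i\ne j$. Then $V_i$ and $V_j$ become isomorphic $\g$-modules over $\bar\Q_\ell$. By \cite{Faltings}, $X_i$ and $X_j$ would be isogenous. Thus $\g=\mathfrak m$.

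By \cite{Deligne}, the Mumford--Tate Lie algebra, tensored with $\Q_\ell$, lies between $\g$ and $\mathfrak m$. This proves the Mumford--Tate conjecture. Hodge and Tate classes are invariant under the product of the symplectic groups. By classical invariant theory, the invariants in $H^*(X)=\bigotimes H^*(X_i^{m_i})$ are generated in degree two. In that degree they are spanned by divisor classes, by the Lefschetz $(1,1)$-theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} S. Anni, V. Dokchitser, \emph{Constructing hyperelliptic curves with surjective Galois representations}. arXiv:1701.05915.

\bibitem{ADEF} V. Aslanyan, G. A. Dill, S. Eterovi\'c, G. Fowler, \emph{Generic Zilber--Pink for Shimura varieties}. arXiv:2612.22702.

\bibitem{BD} F. Barroero, G. A. Dill, \emph{Hecke orbits and the Mordell--Lang conjecture in distinguished categories}. J. Number Theory \textbf{287} (2026), 154--190.

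\bibitem{BO} P. Berthelot, A. Ogus, \emph{Notes on crystalline cohomology}. Princeton, 1978.

\bibitem{Bog} F. A. Bogomolov, \emph{Sur l'alg\'ebricit\'e des repr\'esentations $\ell$-adiques}. C. R. Acad. Sci. Paris \textbf{290} (1980), 701--703.

\bibitem{BLR} S. Bosch, W. L\"utkebohmert, M. Raynaud, \emph{N\'eron models}. Springer, 1990.

\bibitem{CI} R. Coleman, A. Iovita, \emph{The Frobenius and monodromy operators for curves and abelian varieties}. Duke Math. J. \textbf{97} (1999), 171--215.

\bibitem{CP} E. Colombo, G. P. Pirola, \emph{Some density results for curves with non-simple jacobians}. Math. Ann. \textbf{288} (1990), 161--178.

\bibitem{DO} C. Daw, M. Orr, \emph{The large Galois orbits conjecture under multiplicative degeneration}. arXiv:2306.13463.

\bibitem{Deligne} P. Deligne, \emph{Hodge cycles on abelian varieties}. Lecture Notes in Math. \textbf{900} (1982), 9--100.

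\bibitem{DDMM} T. Dokchitser, V. Dokchitser, C. Maistret, A. Morgan, \emph{Arithmetic of hyperelliptic curves over local fields}. arXiv:1808.02936.

\bibitem{EEHK} J. Ellenberg, C. Elsholtz, C. Hall, E. Kowalski, \emph{Non-simple abelian varieties in a family: geometric and analytic approaches}. J. London Math. Soc. \textbf{80} (2009), 135--154.

\bibitem{Faltings} G. Faltings, G. W\"ustholz et al., \emph{Rational points}. Vieweg, 1984.

\bibitem{Hall} C. Hall, \emph{An open-image theorem for a general class of abelian varieties}. Bull. London Math. Soc. \textbf{43} (2011), 703--711.

\bibitem{Katz} N. M. Katz, \emph{Exponential sums and differential equations}. Princeton, 1990.

\bibitem{KU} N. Khelifa, D. Urbanik, \emph{Existence and density of typical Hodge loci}. arXiv:2303.16179.

\bibitem{Kow} E. Kowalski, \emph{The large sieve, monodromy and zeta functions of curves}. J. Reine Angew. Math. \textbf{601} (2006), 29--69.

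\bibitem{LP} M. Larsen, R. Pink, \emph{Abelian varieties, $\ell$-adic representations, and $\ell$-independence}. Math. Ann. \textbf{302} (1995), 561--579.

\bibitem{MP} D. Maulik, B. Poonen, \emph{N\'eron--Severi groups under specialization}. Duke Math. J. \textbf{161} (2012), 2167--2206.

\bibitem{Mumford} D. Mumford, \emph{Tata lectures on theta II}. Birkh\"auser, 1984.

\bibitem{OAI} OpenAI, \emph{Effective Zilber--Pink for mixed Shimura varieties}. Preprint, December 11, 2026.

\bibitem{Ribet} K. Ribet, \emph{Hodge classes on certain types of abelian varieties}. Amer. J. Math. \textbf{105} (1983), 523--538.

\bibitem{Schaefer} E. F. Schaefer, \emph{Computing a Selmer group of a Jacobian using functions on the curve}. Math. Ann. \textbf{310} (1998), 447--471.

\bibitem{Stoll} M. Stoll, \emph{Simultaneous torsion in the Legendre family}. arXiv:1410.7070.

\bibitem{Tate} J. Tate, \emph{Endomorphisms of abelian varieties over finite fields}. Invent. Math. \textbf{2} (1966), 134--144.

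\bibitem{Yelton} J. Yelton, \emph{Boundedness results for $2$-adic Galois images associated to hyperelliptic Jacobians}. arXiv:1703.10917.

\bibitem{Zarhin} Yu. G. Zarhin, \emph{Families of absolutely simple hyperelliptic jacobians}. arXiv:0804.4264.

\end{thebibliography}

\end{document}
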